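# Tight Bounds for Estimating the Domination Number of a Forest in One Pass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well the domination number of an $n$-vertex forest can be estimated when its edges are read once, in adversarial order, with little memory. Chen, Chitnis, Eades, and Wirth gave a $(3+\varepsilon)$-approximation in polylogarithmic space, while the known lower bound only excludes ratios below $3/2$. We close this gap for insertion-only streams. We present a $(5/2+\varepsilon)$-approximation that uses $O((\varepsilon^{-2}+\log n)\log^2 n)$ bits, and we prove that every ratio below $5/2$ requires $\Omega(\sqrt n)$ bits, even on forests of maximum degree four.

We also settle the problem for linear sketches, where every ratio below $3$ requires $\Omega(\sqrt n)$ bits. Hence the known ratio is optimal for sketches, and any improvement has to exploit the order in which the edges arrive.

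## 1 Introduction and Related Work

We consider the problem of estimating the domination number of a forest in the one-pass streaming model. A set of vertices is *dominating* if every other vertex has a neighbor in it, and the *domination number* $\gamma$ is the smallest size of such a set. The algorithm knows the vertex set $[n]$ and sees each edge once, in an order chosen by an adversary. With $o(n)$ bits of memory it can store neither the forest nor, in general, a solution. It is therefore only asked for a number that approximates $\gamma$.

We distinguish two kinds of algorithms. A general algorithm for *insertion-only* streams may update its memory arbitrarily. A *linear sketch* stores a random linear function of the indicator vector of the edge set. Sketches also handle edge deletions, but their state cannot depend on the order of the edges. We determine the best ratio achievable in small space for both kinds.

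Parameter estimation in streamed forests was studied by Esfandiari et al. [7]. They gave a $(2+\varepsilon)$-approximation for the matching number of a tree in $\tilde O(\sqrt n)$ space, and showed that ratios below $3/2$ on forests require $\Omega(\sqrt n)$ bits. Bury and Schwiegelshohn [2] and Cormode et al. [6] reduced the space of the algorithm to polylogarithmic. Chen, Chitnis, Eades, and Wirth [3] extended this line of work to domination and independence. For the domination number of a forest, they obtained ratio $3+\varepsilon$ in one pass and polylogarithmic space, even with deletions, and ratio $2+\varepsilon$ in two passes and $\tilde O(\sqrt n)$ space. They also observed that the construction of [7] excludes one-pass ratios below $3/2$ in $o(\sqrt n)$ space.

As far as we know, $3/2$ and $3$ have remained the best one-pass bounds. We improve both and show that the optimal ratio for insertion-only streams is exactly $5/2$ (Theorems 7 and 12). We further show that the optimal ratio for linear sketches is exactly $3$ (Theorem 13).

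Our algorithm estimates the weight of a fractional dominating set in which the weight of a vertex depends on the last few edges arriving near it. Baligács et al. [1] analyze online fractional vertex cover on forests by classifying the edges according to their arrival order, reading vertex weights off the incident classes, and discharging these weights in the final forest. We use this scheme for domination, with the order reversed: a streaming algorithm can observe what follows a sampled edge, but not what preceded it. Retaining only edges with few later neighbors is a technique of Cormode et al. [6] and McGregor and Vorotnikova [16]. Sketches of the degree vector were used to count non-leaves in [2, 3].

Our lower bounds rest on the Boolean Hidden Matching problem [8, 20], as does the bound of [7]. We apply it many times within a hybrid argument, a method used for Max-Cut by Kapralov, Khanna, and Sudan [12] and for general constraint satisfaction problems by Chou et al. [5]. The new ingredients are a criterion for when two edges can exchange endpoints unnoticed, and a pair of forests that differ only by such exchanges.

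Domination has also been studied in neighboring models. Chitnis and Cormode [4] proved linear space lower bounds for graphs of larger constant arboricity. In random-order streams, additive error $\varepsilon n$ is achievable in small space on sparse graphs [18, 19]. Kobayashi [14] gave a randomized $5/2$-competitive algorithm for online domination of a tree that grows by vertex arrivals. Although the constant is the same, that model has no memory restriction and its algorithm does not apply to edge streams.

## 2 One-Pass Domination Algorithm

This section presents our algorithm. We first fix the terminology.

Let $G=(V,E)$ be a forest on $V=[n]$, possibly with isolated vertices, and write $\gamma=\gamma(G)$. A *leaf* is a vertex of degree one. A randomized algorithm is a *$\rho$-approximation* if, for every forest and every edge order, its output lies in $[\gamma,\rho\gamma]$ with probability at least $2/3$.

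For the analysis, fix a minimum dominating set $D$ and, for every $v\notin D$, a neighbor $c(v)\in D$. We call the edges $vc(v)$ *star edges* and all other edges *cross edges*. Every vertex outside $D$ lies on exactly one star edge.

**Observation 1.** *If $G$ has $q$ components, then it has $\gamma-q$ cross edges and at most $3\gamma-2q$ vertices that are not leaves.*

*Proof.* There are $n-q$ edges, of which $n-\gamma$ are star edges. A vertex that is not a leaf belongs to $D$ or lies on a cross edge. ∎

This already gives ratio $3$. Let $h$ be the number of non-leaves. The non-leaves, together with one vertex from each single-edge component, form a dominating set, so $\gamma\le h+q\le3\gamma$. We have $q=n-|E|$, and $h$ is the support size of the vector $(\deg v-1)_{v\in V}$, which a linear sketch of polylogarithmic size estimates within a factor $1\pm\varepsilon$ [11].

### 2.1 A 5/2-approximate fractional dominating set

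The *rank* $r_v(e)$ of an edge $e$ at its endpoint $v$ is one plus the number of edges at $v$ that arrive after $e$. Thus the last edge at $v$ has rank $1$. We divide the edges $e=uv$ into three classes:

- $e$ is *mutual* if $r_u(e)=r_v(e)=1$;
- $e$ is *directed* from $v$ into $u$ if $r_v(e)=1<r_u(e)$;
- $e$ is *plain* if $r_u(e),r_v(e)\ge2$.

The last edge at $v$ is mutual or directed out of $v$. Every other edge at $v$ is plain or directed into $v$.

Let $m(v)=1$ if $v$ lies on a mutual edge, and $m(v)=0$ otherwise. For $1\le k\le\deg v$, consider the edges of rank at most $k$ at $v$. Let $i_k(v)$ count those directed into $v$, and let $p_k(v)$ count the plain ones. Then $i_k(v)+p_k(v)=k-1$.

**Definition 2 (levels and weights).** Let $e$ be a plain edge of rank $k$ at $v$. We say that $v$ is *low* at $e$ if
$$m(v)+2i_{k-1}(v)+p_{k-1}(v)\le1 .$$
A plain edge is *boosted* if both its endpoints are low at it. Let $b_k(v)$ count the boosted edges of rank at most $k$ at $v$. The *levels* of a non-isolated vertex $v$ are
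$$\ell_k(v)=\min\bigl\{4,\ m(v)+2i_k(v)+\max\{p_k(v)-1,\ b_k(v)\}\bigr\},$$
and we write $\ell(v)=\ell_{\deg v}(v)$. The *weight* of a vertex is
$$
w(v)=\begin{cases}
4&\text{if $v$ is isolated,}\\
4-\ell_{r_u(uv)}(u)&\text{if $v$ is a leaf with neighbor $u$,}\\
\ell(v)&\text{if }\deg v\ge2.
\end{cases}
$$
We put $W=\sum_{v\in V}w(v)$.

**Observation 3.** *For every non-isolated vertex $v$, the following hold.*

(a) *The level $\ell_k(v)$ is nondecreasing in $k$, and $\ell_k(v)=4$ for $k\ge6$.*

(b) *The vertex $v$ is low at a plain edge of rank $2$, can be low at rank $3$ only if $m(v)=0$, and is never low at a larger rank. In particular, $b_k(v)\le2-m(v)$.*

(c) *We have $\ell(v)\le w(v)\le4$.*

*Proof.* All counts are nondecreasing in $k$. The remaining claims in (a) and (b) follow from $i_k(v)+p_k(v)=k-1$. Part (c) needs an argument only for a leaf, where $\ell(v)=m(v)$. If its edge is mutual, then $w(v)=3$, and otherwise $w(v)\ge0=\ell(v)$. ∎

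We first show that $w/4$ is a fractional dominating set. We use the theorem of Meir and Moon [17] that every forest $G$ has $\gamma(G)$ vertices with pairwise disjoint closed neighborhoods.

**Lemma 4.** *Every closed neighborhood has weight at least $4$. Consequently, $W\ge4\gamma$.*

*Proof.* For an isolated vertex this is immediate. For a leaf it follows from the definition of $w$ and Observation 3(a) and (c).

Let $\deg v\ge2$, and let $vu_1$ and $vu_2$ be the edges of ranks $1$ and $2$ at $v$. The edge $vu_1$ is mutual or directed into $u_1$, so
$$m(v)+\ell(u_1)\ge2. \tag{1}$$
We claim that also
$$\ell(v)-m(v)+\ell(u_2)\ge2. \tag{2}$$
Since $\ell(v)\ge m(v)$ always holds, three cases cover all possibilities.

- The edge $vu_2$ is directed into $v$. Then $\ell(v)\ge m(v)+2$.
- The edge $vu_2$ is boosted. Then $\ell(v)\ge m(v)+1$ and $\ell(u_2)\ge1$.
- The edge $vu_2$ is plain but not boosted. As $v$ is low at this edge, $u_2$ is not. With $k=r_{u_2}(vu_2)$, we get
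$$m(u_2)+2i_k(u_2)+p_k(u_2)-1=m(u_2)+2i_{k-1}(u_2)+p_{k-1}(u_2)\ge2,$$
and so $\ell(u_2)\ge2$.

Adding (1) and (2) and using Observation 3(c) gives $w(v)+w(u_1)+w(u_2)\ge4$. The bound on $W$ follows by summing over $\gamma$ disjoint closed neighborhoods. ∎

We now bound the total weight from above.

**Lemma 5.** $W\le10\gamma$.

*Proof.* We move all weight to the cross edges and to the vertices of $D$, so that each cross edge receives at most $2$ and each vertex of $D$ ends up with at most $8$. By Observation 1, this proves the lemma.

For an edge $e$ at $v$, define the *share*
$$
\operatorname{sh}(v,e)=\begin{cases}
2&\text{if $e$ is directed into $v$,}\\
1&\text{if $e$ is mutual, boosted, or a plain cross edge,}\\
0&\text{otherwise.}
\end{cases}
$$
The two shares of an edge sum to at most $2$.

Let $v\notin D$ have degree $d\ge2$. Only one edge at $v$ is a star edge. Hence the number of plain edges at $v$ with share $1$ is at least $p_d(v)-1$, and it is also at least $b_d(v)$. It follows that $w(v)=\ell(v)\le\sum_{e\ni v}\operatorname{sh}(v,e)$. We let $v$ send $\operatorname{sh}(v,e)$ to each incident cross edge $e$, and the share of its star edge to $c(v)$. A leaf $v\notin D$ sends all of $w(v)$ to $c(v)$. Every vertex outside $D$ has now sent at least its weight, and every cross edge has received at most $2$.

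Fix $u\in D$. Its own weight is at most $4$, so it remains to show that it receives at most $4$. Consider a star edge $e=uv$ of rank $k$ at $u$.

- If $e$ is mutual, then $u$ receives $3$ if $v$ is a leaf, and $1$ otherwise.
- If $e$ is directed into $v$, then $v$ is not a leaf, and $u$ receives $2$.
- If $e$ is directed into $u$, then $u$ receives $4-\ell_k(u)$ if $v$ is a leaf, and $0$ otherwise.
- If $e$ is plain, then $v$ is not a leaf, and $u$ receives $1$ if $e$ is boosted and $0$ otherwise.

Thus the edge of rank $1$ brings at most $2+m(u)$. We show that all other edges together bring at most $2-m(u)$.

If no edge is directed into $u$, this follows from Observation 3(b). Otherwise, let $k$ be the smallest rank of an edge directed into $u$, and put $b=b_k(u)\le2-m(u)$. The edges of ranks $2,\dots,k-1$ are plain and bring at most $b$. Since $\ell_k(u)\ge m(u)+2+b$, the edge of rank $k$ brings at most $2-m(u)-b$. Edges of larger rank bring nothing: $u$ is not low at any of them, and a second edge directed into $u$ raises its level to $4$. ∎

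### 2.2 Estimating the weight in small space

It remains to estimate $W$ in one pass. We cannot afford to sample vertices and store their edges, because the forest may have far more than $\gamma$ leaves. Instead, we store edges only while they have small rank at both endpoints.

Call an edge *late* if its rank is at most $5$ at both endpoints. At an intermediate time, we apply this notion to the prefix read so far. Every edge is late when it arrives, and once it stops being late it never becomes late again.

For an edge $e$ at $u$, define the *trace* $T_d(u,e)$ recursively. The trace $T_0(u,e)$ is empty. For $d\ge1$, the trace $T_d(u,e)$ lists the first five edges $f=uu'$ at $u$ that arrive after $e$, or all of them if there are fewer, each together with $T_{d-1}(u',f)$. The trace $T_3(u,e)$ has constantly many entries. It can be maintained in $O(\log n)$ bits from the moment $e$ arrives.

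**Lemma 6.** *The weight $w(v)$ is determined by $\deg v$ and the traces $T_3(u,e)$ and $T_3(v,e)$ of the late edges $e=uv$ at $v$. A leaf whose edge is not late has weight $0$.*

*Proof.* The trace $T_1(u,e)$ determines $\min\{r_u(e),6\}$. If $r_u(e)\le5$, it lists all edges at $u$ that follow $e$, and then $T_2(u,e)$ determines their classes. If $r_u(e)\ge6$, then $u$ is not low at $e$. In both cases, $T_2(u,e)$ decides whether $u$ is low at a plain edge $e$. Hence the two traces of depth $2$ determine the class of $e$ and whether $e$ is boosted. For $r_u(e)\le5$, it follows that $T_3(u,e)$ determines this information for all edges at $u$ that follow $e$.

If $\deg v=0$ or $\deg v\ge6$, then $w(v)=4$.

Let $d=\deg v$ satisfy $2\le d\le5$. An edge at $v$ that is mutual, directed into $v$, or boosted has rank at most $3$ at its other endpoint, so it is late. We therefore know $m(v)$, $i_d(v)$, $b_d(v)$, and $p_d(v)=d-1-i_d(v)$, which determine $w(v)$.

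Finally, let $v$ be a leaf with edge $e=uv$. If $e$ is not late, then $r_u(e)\ge6$, and $w(v)=0$ by Observation 3(a). Otherwise, the traces determine $\ell_{r_u(e)}(u)$. ∎

We obtain the degrees by standard sparse recovery. Let $Q>n$ be a prime and let $x\in\mathbb F_Q^n$ be subject to additive updates. Maintain the sums $\sum_v x_vv^k$ for $0\le k<2M$, and the fingerprint $\sum_vx_vz^v$ for a uniformly random $z\in\mathbb F_Q$. Vandermonde matrices are invertible, so at most one vector with at most $M$ nonzero entries has the given sums. We *accept* this vector if it exists and has the right fingerprint. If $x$ has at most $M$ nonzero entries, then $x$ is accepted. A vector other than $x$ is accepted with probability at most $n/Q$.

For $\varepsilon\in(0,1]$, set
$$\delta=\varepsilon/10,\qquad J=\lceil\log_2n\rceil,\qquad \kappa=\lceil\log_2(100n)\rceil,\qquad M=\lceil4800/\delta^2\rceil+\kappa,$$
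and choose a prime $Q$ between $100n(J+1)$ and $200n(J+1)$.

> **Algorithm 1: LastEdges**
>
> 1. Draw a $\kappa$-wise independent hash function $g\colon V\to\{0,1\}^J$. For $0\le j\le J$, let $S_j$ be the set of vertices whose hash value starts with $j$ zeros.
> 2. For each $j$, run the following *copy* during the stream.
>    - Store every currently late edge that has an endpoint in $S_j$, with its two traces of depth $3$. Abort the copy if more than $5M$ edges are stored.
>    - Maintain sparse recovery for the vector that equals $\deg v-1$ on $S_j$ and $0$ elsewhere.
> 3. At the end, take the smallest $j$ whose copy has not aborted and accepts a vector. Compute $W_j=2^j\sum_{v\in S_j}w(v)$ by Lemma 6, and output $W_j/(4(1-\delta))$.

If no copy qualifies in step 3, the output is arbitrary.

**Theorem 7.** *LastEdges is a one-pass $(5/2+\varepsilon)$-approximation for the domination number of forests and uses $O((\varepsilon^{-2}+\log n)\log^2n)$ bits.*

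*Proof.* Each of the $J+1$ copies uses $O(M\log n)$ bits. The hash function is a random polynomial of degree less than $\kappa$ over $\mathbb F_{2^J}$ and takes $O(\log^2 n)$ bits. This gives the space bound.

With probability at least $0.99$, no copy accepts a wrong vector. A copy that has not aborted and accepts the right vector knows the degree and the late edges of every vertex of $S_j$. It therefore computes $W_j$ correctly.

Let $j^*$ be the largest $j\ge0$ with $2^j\le\delta^2\gamma/100$, or $j^*=0$ if there is none. In both cases, $2^{-j^*}\gamma\le200/\delta^2$.

*The estimates up to $j^*$ are accurate.* We have $W_0=W$. For $j\ge1$, pairwise independence and $w\le4$ give $\mathbb E[W_j]=W$ and $\operatorname{Var}[W_j]\le4\cdot2^jW$. By Chebyshev's inequality and Lemma 4,
$$\Pr\bigl[|W_j-W|>\delta W\bigr]\le\frac{2^j}{\delta^2\gamma}.$$
The sum of these bounds over $1\le j\le j^*$ is at most $0.02$.

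*Copy $j^*$ qualifies.* At any time, each vertex lies on at most five late edges. So at most $5\gamma$ late edges are star edges, and at most $\gamma$ are cross edges. The endpoints of the late edges thus form a set of at most $12\gamma$ vertices. The non-leaves of $G$ form a set of at most $3\gamma$ vertices. Over the whole stream this gives at most $n$ sets, none of which depends on $g$. Copy $j^*$ qualifies if $S_{j^*}$ meets each of them in at most $M$ vertices.

Let $Y$ be one of these sets and $X=|Y\cap S_{j^*}|$. By $\kappa$-wise independence,
$$\mathbb E\binom X\kappa=\binom{|Y|}\kappa2^{-j^*\kappa}\le\frac{(2400/\delta^2)^\kappa}{\kappa!}.$$
If $X>M$, then $\binom X\kappa\ge(M-\kappa)^\kappa/\kappa!$. Markov's inequality gives $\Pr[X>M]\le2^{-\kappa}\le1/(100n)$. Hence copy $j^*$ qualifies with probability at least $0.99$.

With probability at least $0.96$, the algorithm therefore selects some $j\le j^*$ and computes a value $W_j\in[(1-\delta)W,(1+\delta)W]$. By Lemmas 4 and 5, its output lies between $\gamma$ and
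$$\frac52\cdot\frac{1+\delta}{1-\delta}\,\gamma\le\Bigl(\frac52+\varepsilon\Bigr)\gamma. \qquad\blacksquare$$

## 3 Lower Bounds

In this section, we show that $5/2$ is optimal for insertion-only streams and that $3$ is optimal for linear sketches. Both proofs transform a forest of small domination number into one of large domination number by exchanging the endpoints of two edges at a time. When such an exchange is applied to many copies of a fixed graph, an algorithm with $o(\sqrt n)$ bits cannot detect it, provided that the later edges do not tell the exchanged vertices apart.

The intermediate graphs need not be forests. We assume that an $s$-bit algorithm uses at most $s$ bits on every input, which can be enforced by stopping it otherwise. It may use shared random bits for free.

### 3.1 Hidden switches

A *template* is a simple graph $F$ on a vertex set $U$ in which every edge has a nonnegative integer *slot*. Slots count backwards in time, so slot $0$ arrives last. An *$N$-lift* of $F$ has vertex set $U\times[N]$. For each edge $uv$ of $F$, it contains a perfect matching between $\{u\}\times[N]$ and $\{v\}\times[N]$, whose edges inherit the slot of $uv$.

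We define a random stream $\mathcal S_N(F)$ as follows. Choose all these matchings independently and uniformly, and rename the vertices by a uniformly random bijection onto $[N|U|]$. Present the edges by decreasing slot, in uniformly random order within each slot.

**Observation 8.** *Every $N$-lift of a forest consists of $N$ disjoint copies of that forest. If a subgraph of $F$ is a forest, then fixing the matchings of its edges arbitrarily does not change the distribution of $\mathcal S_N(F)$.*

*Proof.* Root each tree of the forest. Going down from the roots, we can permute each set $\{u\}\times[N]$ so that all matchings of the forest become the identity. This proves the first claim. These permutations leave the other matchings independent and uniform, and they are absorbed by the random renaming. This proves the second. ∎

Let $a,b,c,d$ be distinct vertices such that $ab$ and $cd$ are edges of the same slot $t$, while $ad$ and $cb$ are not edges. A *switch* replaces $ab$ and $cd$ by $ad$ and $cb$, again in slot $t$.

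**Definition 9 (hidden switch).** Let $B$ be the graph on $U$ formed by the edges of slot at most $t$ other than $ab$ and $cd$. The switch is *hidden* if

1. $B$ is a forest in which $b$ and $d$ are isolated, and
2. $a$ and $c$ lie in different components of $B$, and some slot-preserving isomorphism between these components maps $a$ to $c$.

We use the *Boolean Hidden Matching* problem. Let $N$ be divisible by $4$. Alice holds $x\in\{0,1\}^N$. Bob holds a perfect matching of $[N]$, written as an involution $\pi$ without fixed points, and bits $y_i=y_{\pi(i)}$. They are promised that there is a bit $z$ with
$$x_i\oplus x_{\pi(i)}\oplus y_i=z\quad\text{for all }i\in[N].$$
Alice sends one message, after which Bob has to output $z$.

**Theorem 10** (Verbin and Yu [20], extending Gavinsky et al. [8]). *Every public-coin one-way protocol that solves Boolean Hidden Matching with probability at least $2/3$ on each input sends $\Omega(\sqrt N)$ bits.*

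**Lemma 11.** *Let $F'$ arise from $F$ by $T$ hidden switches, and let $N$ be divisible by $4$. If the probabilities that a one-pass $s$-bit algorithm accepts $\mathcal S_N(F)$ and $\mathcal S_N(F')$ differ by at least $1/3$, then $s=\Omega(\sqrt N/T^2)$.*

*Proof.* By the triangle inequality, one of the switches changes the acceptance probability by at least $1/(3T)$. Let $F_0$ and $F_1$ be the templates before and after this switch, and use the notation of Definition 9.

Let $\sigma$ be the involution of $U$ that exchanges the components of $a$ and $c$ in $B$ according to the isomorphism, exchanges $b$ and $d$, and fixes all other vertices. Then $\sigma$ preserves $B$ and its slots. Given Alice's input $x$, define an involution of $U\times[N]$ by
$$\varphi(u,i)=(\sigma^{x_i}(u),i).$$

Alice draws a random $N$-lift of the edges of slot greater than $t$ and applies $\varphi$ to it. Bob creates the edges $(u,i)(v,i)$ for all $uv\in E(B)$ and $i\in[N]$. For every $i\in[N]$, he also creates in slot $t$ the two edges
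$$(a,i)\,(\sigma^{y_i}(b),\pi(i))\qquad\text{and}\qquad(c,i)\,(\sigma^{y_i}(d),\pi(i)).$$
The players rename the vertices by a public random bijection. Each orders their own edges by decreasing slot, randomly within slots. Alice runs the algorithm on her edges and sends its state to Bob, who completes the run.

To identify the distribution of this stream, apply $\varphi$ to the whole graph. This does not affect the distribution, as the renaming is uniform. Alice's edges become her original random lift. Bob's copies of $B$ are preserved. His two additional edges for index $i$ become, as a pair,
$$(a,i)\,(\sigma^{z}(b),\pi(i))\qquad\text{and}\qquad(c,i)\,(\sigma^{z}(d),\pi(i)),$$
because $x_i\oplus x_{\pi(i)}\oplus y_i=z$. The result is a lift of $F_z$ in which the matchings of slot greater than $t$ are independent and uniform, and the others are fixed. The edges of $F_z$ of slot at most $t$ form a forest, since they arise from $B$ by attaching two isolated vertices. By Observation 8, the stream has exactly the distribution of $\mathcal S_N(F_z)$, for every input satisfying the promise.

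The players repeat the simulation $O(T^2)$ times independently. Bob compares the fraction of accepting runs with the midpoint of the two acceptance probabilities, and so finds $z$ with probability at least $2/3$. The message has $O(sT^2)$ bits, and Theorem 10 completes the proof. ∎

### 3.2 A lower bound of 5/2 for insertion-only streams

We now show that the ratio of LastEdges cannot be improved.

**Theorem 12.** *For every fixed $\varepsilon>0$, every one-pass $(5/2-\varepsilon)$-approximation for the domination number of forests uses $\Omega(\sqrt n)$ bits. This holds even for forests of maximum degree four.*

*Proof.* We construct two templates $F$ and $F'$ on the same vertex set, depending on integers $K,H\ge2$. Each consists of $H$ *blocks*, together with some further edges that are the same in both.

*The vertices of a block.* Put $m_i=2^{K-i}$. A block contains

- sets $A_i$, $C_i$, $L_i$ of size $m_i$ each, for $1\le i\le K$;
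- sets $A_0$ and $L_0$ of size $m_1$ each;
- a set $C_{K+1}$ of size $1$.

Let $A_{K+1}=\emptyset$ and $X_i=A_i\cup C_i$. Then $|X_{i+1}|=m_i$ for $1\le i\le K$. We call the vertices of the sets $C_i$ *centers* and those of the sets $A_i$ *ordinary*. A block has $2^K$ centers and $3\cdot2^{K-1}-1$ ordinary vertices.

*The edges of a block.* Every slot consists of two perfect matchings, between the following sets.

| Slot | in $F$ | in $F'$ |
|---|---|---|
| $0$ | $L_0$–$C_1$ and $A_0$–$A_1$ | $L_0$–$A_0$ and $C_1$–$A_1$ |
| $1\le i\le K$ | $C_i$–$L_i$ and $A_i$–$X_{i+1}$ | $A_i$–$L_i$ and $C_i$–$X_{i+1}$ |

In $F$, choose the matchings arbitrarily. Each component of the block is a path that starts with an edge of slot $0$ and continues through increasing slots. After its first center it has at most one more vertex, which lies in some $L_i$. Thus **every component of a block of $F$ contains exactly one center.**

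Call an ordinary vertex *exposed* if it has no neighboring center in its block of $F$. The exposed vertices are those of $A_0$ and, for $1\le i<K$, the $m_{i+1}$ vertices of $A_i$ that are matched into $A_{i+1}$. There are $2^K-1$ of them. Exactly $m_2-1$ exposed vertices lie in $A_2\cup\dots\cup A_K$, and exactly $m_2$ vertices of $A_1$ are not exposed.

*The switches.* We obtain a block of $F'$ in two stages.

In the first stage, for each $1\le i\le K$, pair the vertices of $A_i$ with those of $C_i$. For a pair $(a,c)$ with edges $ab$ and $cd$ in slot $i$, switch to $ad$ and $cb$. Here $b\in X_{i+1}$ and $d\in L_i$, so this yields the matchings in the table.

Now every vertex of $C_1$ starts a path through the slots $1,2,\dots$. This path runs through centers, and it ends either in $C_{K+1}$ or with one ordinary vertex followed by a vertex of some $L_i$. At most $m_2-1$ of these paths contain an exposed vertex. We can therefore choose a perfect matching between $C_1$ and $A_1$ that matches the start of each such path to a vertex of $A_1$ that is not exposed.

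In the second stage, we create this matching by one switch per edge. For a desired edge $uv$ with $u\in C_1$ and $v\in A_1$, let $u_0u$ and $vv_0$ be the present edges of slot $0$, and switch to $u_0v_0$ and $vu$. Afterwards, the components of the block are the edges between $L_0$ and $A_0$, and the paths above, each extended by a vertex of $A_1$ and a vertex of $L_1$. By our choice, **every component of a block of $F'$ contains at most one exposed vertex.**

*Joining the blocks.* Number the blocks $1,\dots,H$. For $h<H$, join the exposed vertices of block $h$ to distinct centers of block $h+1$. In addition, attach a new leaf to every center. All these edges have slot $K+1$ and are the same in $F$ and $F'$. Both templates have maximum degree at most four.

*Both templates are forests.* Delete the new leaves and contract the components of all blocks, each of which is a path. All remaining edges join consecutive blocks. In $F$, every contracted vertex has at most one edge to the preceding block. A cycle would have a vertex with two such edges in the last block that it visits, so there is no cycle. In $F'$, every contracted vertex has at most one edge to the following block, and the same argument applies to the first block visited.

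*All switches are hidden.* We perform the first stage in all blocks before starting the second.

Consider a first-stage switch in slot $i$. For $1\le j\le i$, the edges of slot $j$ form a matching, and each has an endpoint without edges of smaller slot. Hence $B$ is a forest. The vertices $b\in X_{i+1}$ and $d\in L_i$ are isolated in $B$. For $j\ge2$, each vertex of $X_j$ is matched in slot $j-1$ to a vertex of $X_{j-1}$. Each vertex of $X_1$ is still matched in slot $0$ to a vertex of $A_0\cup L_0$. The components of $a$ and $c$ in $B$ are thus disjoint paths, starting at $a$ and $c$, whose slots are $i-1,i-2,\dots,0$ in this order. This gives the required isomorphism.

For a second-stage switch, $B$ is a matching in which all four vertices are isolated, so this switch is hidden as well. In total there are $T\le2^{K+1}H$ switches.

*The domination numbers.* In $F$, the centers and the exposed vertices of block $H$ form a dominating set, so
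$$\gamma(F)\le2^K(H+1).$$
In $F'$, every center and every ordinary vertex has a leaf neighbor of its own. These pairs are disjoint, and a dominating set meets each of them, so
$$\gamma(F')\ge(5\cdot2^{K-1}-1)H.$$
We obtain
$$\frac{\gamma(F')}{\gamma(F)}\ge\Bigl(\frac52-2^{-K}\Bigr)\frac H{H+1},$$
and we fix $K$ and $H$ so that the right-hand side exceeds $5/2-\varepsilon$.

Let $n=N|U|$ with $N$ divisible by $4$. By Observation 8, the streams $\mathcal S_N(F)$ and $\mathcal S_N(F')$ describe forests of maximum degree at most four, with domination numbers $N\gamma(F)$ and $N\gamma(F')$. Run a $(5/2-\varepsilon)$-approximation and accept if its output is at least $N\gamma(F')$. This accepts the first stream with probability at most $1/3$ and the second with probability at least $2/3$. As $T$ and $|U|$ depend only on $\varepsilon$, Lemma 11 gives $s=\Omega(\sqrt n)$.

For other large $n$, add fewer than $4|U|$ isolated vertices. This changes both domination numbers by a constant and preserves the gap. ∎

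### 3.3 A lower bound of 3 for linear sketches

Call an algorithm *order-oblivious* if, for every choice of its random bits, its state depends only on the set of edges read so far. Linear sketches are order-oblivious. For such algorithms we may choose new slots for every switch, and so every switch can be made hidden.

**Theorem 13.** *For every fixed $\varepsilon>0$, every order-oblivious $(3-\varepsilon)$-approximation for the domination number of forests uses $\Omega(\sqrt n)$ bits.*

*Proof.* The probability that an order-oblivious algorithm accepts $\mathcal S_N(F)$ does not depend on the slots of $F$. Given any switch, put the switched edges in slot $0$ and all other edges in slot $1$. Then $B$ has no edges and the switch is hidden. Consequently, the proof of Lemma 11 applies to every sequence of switches.

Two simple graphs on the same vertex set in which each vertex has the same degree are connected by a sequence of switches [21, Theorem 1.3.33]. It thus suffices to find two trees with the same degree sequence whose domination numbers differ by a factor of more than $3-\varepsilon$.

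Take *hubs* $h_1,\dots,h_r$. In $F$, join consecutive hubs by paths with two inner vertices. In $F'$, join consecutive hubs by edges, and attach two pendant paths of length two to each of $h_1,\dots,h_{r-1}$. In both trees, attach leaves to the hubs until every hub has degree five. Each tree has $r$ vertices of degree five, $2(r-1)$ vertices of degree two, and $3r+2$ leaves.

The hubs dominate $F$, so $\gamma(F)\le r$. In $F'$, every non-leaf has a leaf neighbor of its own, so $\gamma(F')\ge3r-2$. We fix $r>2/\varepsilon$ and conclude as in Theorem 12. ∎

The sketch described after Observation 1 achieves ratio $3+\varepsilon$, so this bound is tight. For algorithms that support deletions without being sketches, our results place the optimal ratio between $5/2$ and $3$. Such algorithms can be converted into sketches when they must handle unrestricted streams [15], but not in general when the streams are restricted [13], and we leave this case open.

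**Remark 14.** The same proof shows that the other one-pass ratios of Chen et al. [3] cannot be improved by order-oblivious algorithms with $o(\sqrt n)$ bits. Use one inner vertex and one pendant path in place of two, and give the hubs degree four. The two trees then have $4r+1$ vertices and the same degree sequence. Their matching numbers are $r$ and $2r-1$, so their independence numbers are $3r+1$ and $2r+2$. This excludes ratios below $2$ for the matching number and below $3/2$ for the independence number. The range of domination and independence numbers among forests with a given degree sequence was studied by Gentner, Henning, and Rautenbach [9, 10].
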